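\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tu}{\tilde u}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sgn}{\operatorname{sgn}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}

\title{Hilbert transform along measurable vector fields constant on Lipschitz curves: a short proof of the $L^p$ bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Guo's theorem that the Hilbert transform along a planar measurable vector field constant on a transversal family of Lipschitz curves is bounded in $L^p$ for $3/2<p<\infty$. The selection of trees by size is replaced by the expansion of one square, and the commutator estimate by the chain rule and a classical paraproduct.
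\end{abstract}

\section{Statement of the main result}

The following theorem is due to Guo, who proved it for $p=2$ in \cite{Guo1} and in general in \cite{Guo2}. Our aim is to derive it from classical real variable theory alone.

\begin{thm}[Main Theorem]
Let $h:\R^2\to\R$ be Lipschitz and $u:\R\to\R$ be measurable, with
\begin{equation}\label{hyp}
\|\nabla h-(1,0)\|_\infty\le 1/2,\qquad \|u\|_\infty\le 1 .
\end{equation}
Put $v=(1,u(h))$ and
\[
H_vf(x):=\mathrm{p.v.}\int_\R f(x-tv(x))\,\frac{dt}{t}.
\]
Then $\|H_vf\|_p\le C_p\|f\|_p$ for $3/2<p<\infty$ and all Schwartz functions $f$, where $C_p$ depends only on $p$.
\end{thm}

In \cite{Guo2} the constant $1/2$ in \eqref{hyp} is an unspecified small number. The case $h(x)=x_1$ is the theorem of Bateman and Thiele \cite{BT}, which for $p=2$ is equivalent to the $L^2$ bound for Carleson's operator \cite{Ca}. We assume neither of these results.

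Let us recall how the known proof is built. Lacey and Li \cite{LL1} extended the size and density method of Lacey and Thiele \cite{LT} to the plane, and obtained a weak $L^2$ bound on one frequency band for every measurable field. For one-variable fields, Bateman \cite{Ba2} proved single band bounds for all $1<p<\infty$, and Bateman and Thiele refined his argument to a square function estimate. Guo reruns these arguments with rectangles adapted to the level curves of $h$. He then sums the bands by means of adapted Littlewood-Paley projections, and controls the resulting commutator by a second wave packet analysis and Jones' beta numbers. Di Plinio, Guo, Thiele and Zorin-Kranich \cite{DGTZ} later streamlined the passage from one band to all bands for slopes that are Lipschitz in $x_2$, again using beta numbers.

For Lipschitz fields, Stein's conjecture on the truncated transform is settled in the recent preprints \cite{OAI} ($p=2$) and \cite{Lo} ($2\le p<\infty$). These results require the slope to be Lipschitz at least in $x_2$, while $u(h)$ is in general discontinuous on vertical lines. We refer to \cite{DP} for a survey of the area.\\

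Two new ingredients remove most of the work in the known proof.

The first concerns one frequency band. We decompose by density only, apply the adjoint operator to a \emph{bounded} function, and expand the square of the $L^2$ norm. If each pair of frequency intervals is charged to the smaller one, the whole sum breaks into sums that each involve a single tree (Lemma \ref{square}). No size, Bessel inequality, John-Nirenberg argument or separation of trees is needed. Squaring the adjoint of a linearized operator is the old device of Kolmogorov, Seliverstov and Plessner \cite[Ch.~XIII]{Zy}. Decompositions by density alone are due to Fefferman \cite{Fe} and were developed by Lie \cite{Lie}, but there orthogonality comes from counting functions and separated forests. We have not found the present argument in the literature. The recent short proof of Carleson's theorem by Fragkos and Krause \cite{FK} follows a different route.

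The second concerns the sum of the bands. On a level curve of $h$, the chain rule writes $H_vf$ as an exact derivative plus an error. The multiplier of the error is Lipschitz in the slope, so the error is bounded by Minkowski's inequality. This replaces the adapted projections, the commutator and the beta numbers.

The remaining ideas are borrowed, although we prove everything we need. The model operator and the tree estimate follow \cite{Fe,LT,LL1}. The use of exceptional sets that are independent of the band is from \cite{BT}. Proposition \ref{cover} combines the two covering lemmas of \cite{BT}, which go back to C\'ordoba and R.~Fefferman \cite{CF}, Str\"omberg \cite{Str} and Lacey and Li \cite{LL2}. Lemma \ref{count} is Bateman's \cite{Ba1,Ba2}. Guo \cite{Guo1,Guo2} observed that these lemmas persist for curves, and a paraproduct on each level curve already appears in \cite{Guo2}.\\

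{\bf Organization of paper:} Section \ref{s2} reduces the Main Theorem to a square function estimate and a summation of bands. Section \ref{s3} sets up the model operator. Section \ref{s4} deduces the square function estimate from a covering estimate and a single band estimate, which are proved in Sections \ref{s5} and \ref{s6}. Section \ref{s7}, which is independent of Sections \ref{s3}--\ref{s6}, sums the bands.

\section{Strategy of the proof of the Main Theorem}\label{s2}

Implicit constants depend only on the exponents $p,q,\epsilon,N$ and on fixed bump functions. We write $M$ for the uncentred maximal operator on $\R$, and $M_2$ for the centred one in the variable $x_2$. We use freely the maximal theorems of Hardy-Littlewood and Fefferman-Stein, the Littlewood-Paley inequalities, the Marcinkiewicz multiplier theorem, restricted weak type interpolation and the coarea formula. The only other input is the classical paraproduct inequality \eqref{para}.

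Since $h(x)-x_1$ is $\frac12$-Lipschitz, $h$ increases at a definite rate along each line of slope $\theta\in[-1,1]$:
\begin{equation}\label{trans}
t/4\le h(x+t(1,\theta))-h(x)\le 2t,\qquad t>0 .
\end{equation}
In particular we may change $u$ on a null set, and assume that $u$ is Borel and $|u|\le1$ everywhere. Put $\tu:=u\circ h$.

Let $H^\theta$ be the Hilbert transform along the constant field $(1,\theta)$. Its multiplier is $-i\pi\sgn(\xi_1+\theta\xi_2)$, and $H_vf(x)$ is the value of $H^\theta f(x)$ at $\theta=\tu(x)$. Approximating $f$ in $L^p$ and $\hat f$ in $L^1$, we may assume $\hat f\in C_c^\infty(\R^2\setminus\{0\})$. On frequencies with $|\xi_1|>|\xi_2|$ we have $H_v=H^0$. By a smooth conical partition of unity and complex conjugation, we may therefore also assume that $\hat f$ is supported in
\[
\Gamma:=\{\xi:\ \xi_2>0,\ |\tau(\xi)|\le2\},\qquad \tau(\xi):=-\xi_1/\xi_2 .
\]
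On $\Gamma$ the multiplier of $H^\theta$ is $-i\pi\sgn(\theta-\tau)$.

Let $P_k$, $k\in\Z$, be the usual smooth Littlewood-Paley operators in $x_2$, localizing to $2^{k-1}\le|\xi_2|\le2^{k+1}$ and summing to the identity. For multi-indices $\alpha$ define
\[
f_{k,\alpha}:=2^{k(1-|\alpha|)}\partial^\alpha\partial_2^{-1}P_kf,\qquad S_k:=\sum_{|\alpha|\le2}|H_vf_{k,\alpha}| .
\]
Only finitely many of these functions are non-zero.

\begin{prop}\label{vv}
Let $3/2<p<\infty$, and let $f_k$ be finitely many Schwartz functions with $\hat f_k$ supported in $\Gamma\cap\{2^{k-1}\le\xi_2\le2^{k+1}\}$. Then
\begin{equation}\label{vvineq}
\Big\|\Big(\sum_k|H_vf_k|^2\Big)^{1/2}\Big\|_p\lesssim\Big\|\Big(\sum_k|f_k|^2\Big)^{1/2}\Big\|_p .
\end{equation}
\end{prop}

\begin{prop}\label{diag}
For $1<p<\infty$ and $f$ as above,
\[
\|H_vf\|_p\lesssim\Big\|\Big(\sum_kS_k^2\Big)^{1/2}\Big\|_p+\|f\|_p .
\]
\end{prop}

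\noindent{\bf Proof of the Main Theorem:} on $\Gamma$ the multiplier of $f\mapsto f_{k,\alpha}$ equals $m_\alpha(2^{-k}\xi)$ for some $m_\alpha\in C_c^\infty(\R^2\setminus\{0\})$. Hence $\|(\sum_k|f_{k,\alpha}|^2)^{1/2}\|_p\lesssim\|f\|_p$. Apply Proposition \ref{vv} for each $\alpha$, and then Proposition \ref{diag}. $\Box$\\

Proposition \ref{vv} rests on one geometric notion. By a \emph{parallelogram} we mean a set
\[
R=\{y:\ |y_1-z_1|<L,\ |y_2-z_2-\theta(y_1-z_1)|<W\},\qquad |\theta|\le1,\quad 0<W\le32L .
\]
We call $z$ its centre, $\theta_R=\theta$ its slope, $L_R=L$ its length and $W_R=W$ its width. Its concentric dilate by a factor $K$ is $KR$. Put
\[
V(R):=\{y\in R:\ |\tu(y)-\theta_R|\le W_R/L_R\}.
\]

\begin{defi}
For bounded measurable sets $F,G\subset\R^2$ and $0<\eta\le1$, let $U_\eta(F,G)$ be the union of all parallelograms $R$ with
\begin{equation}\label{bad}
|R\cap F|>\eta|R|\quad\text{and}\quad|V(R)\cap G|>\eta|R| .
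\end{equation}
\end{defi}

\begin{prop}\label{cover}
For every $\epsilon>0$,
\[
|U_\eta(F,G)|\lesssim\min\big(\eta^{-1-\epsilon}|G|,\ \eta^{-3}|F|\big).
\]
\end{prop}

We will show that once this set is removed from $F$ or from $G$, every band of the operator maps $L^2(F)$ to $L^2(G)$ with norm $O(\eta^{1/2-\epsilon})$. The two bounds in Proposition \ref{cover} then give the two ends of the range $3/2<p<\infty$.

\section{Time-frequency decomposition}\label{s3}

{\bf The model operator:} for $16\le s\le32$ and $0\le t\le s$, consider the dyadic grid of intervals $t+2^{-l}s[j,j+1)$, where $l\ge0$ and $j\in\Z$. Let $\Omega$ be the finite set of those that meet $[-1,1]$ and have $l\le n$. The left and right halves of $\omega$ are $\omega_-$ and $\omega_+$.

Fix a smooth function $\beta\ge0$, not identically zero, supported in $[5/8,7/8]$. Fix a real $\chi\in C_c^\infty((1/4,4))$ equal to $1$ on $[1/2,2]$. For $\omega=[c,c+|\omega|)$, let $\phi_{\omega,k}$ be the convolution kernel with multiplier
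\[
\beta\Big(\frac{\tau(\xi)-c}{|\omega|}\Big)\chi(2^{-k}\xi_2),
\]
and define
\[
T_kf(x):=\sum_{\omega\in\Omega}\one_{\omega_-}(\tu(x))\,\phi_{\omega,k}*f(x).
\]

It suffices to prove \eqref{vvineq} with $T_kf_k$ in place of $H_vf_k$, uniformly in $s,t,n$. Indeed, let $|\theta|\le1$ and $|\tau|\le2$, and integrate $\sum_\omega\one_{\omega_-}(\theta)\beta((\tau-c)/|\omega|)$ against $s^{-2}\,dt\,ds$. The result is
\[
\int_{2^{4-n}}^{32}\beta^\sharp\Big(\frac{\tau-\theta}{\lambda}\Big)\frac{d\lambda}{\lambda},\qquad\text{where }\ \beta^\sharp(y):=\int_0^{1/2}\beta(y+r)\,dr .
\]
As $\beta^\sharp$ is supported in $[1/8,7/8]$, this converges boundedly, as $n\to\infty$, to a fixed positive multiple of $\one_{\tau>\theta}$. For $\tau\ne\theta$ we have $\sgn(\theta-\tau)=1-2\cdot\one_{\tau>\theta}$. The reduction now follows from Minkowski's inequality and Fatou's lemma.

\begin{prop}\label{band}
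If $U_\eta(F,G)=\emptyset$, then for every $\epsilon>0$, uniformly in $k,s,t,n$,
\[
\|\one_GT_k(\one_Ff)\|_2\lesssim\eta^{1/2-\epsilon}\|f\|_2 .
\]
\end{prop}

\noindent{\bf The tubes:} write $\phi_\omega:=\phi_{\omega,0}$. Let $\theta$ be any point of $\omega$. In the variables $((\xi_1+\theta\xi_2)/|\omega|,\xi_2)$, the multiplier of $\phi_\omega$ lies in a fixed bounded subset of $C_c^\infty$. Hence
\begin{equation}\label{decay}
|\phi_\omega(y)|\lesssim|\omega|\,\big(1+|\omega||y_1|+|y_2-\theta y_1|\big)^{-N}\qquad\text{for all }N .
\end{equation}

For each $\omega\in\Omega$ choose $\theta_\omega\in\omega\cap[-1,1]$. Let $R(z,\omega)$ be the parallelogram with centre $z$, slope $\theta_\omega$, length $1/|\omega|$ and width $1$. A \emph{tube of width $K$} is a parallelogram $R=KR(z,\omega)$ together with the label $\omega_R:=\omega$. A family of tubes is \emph{separated} if the sets $R\times\omega_R$ are pairwise disjoint.

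\begin{lem}\label{vitali}
Every family of tubes of equal width, with centres in a bounded set, has a finite separated subfamily with the following property. Each tube $R$ of the family satisfies $R\subset5R'$ and $\omega_R\supset\omega_{R'}$ for some $R'$ in the subfamily.
\end{lem}

\noindent{\bf Proof of Lemma \ref{vitali}:} select a maximal separated subfamily greedily, longer tubes first. Each $R$ then meets a selected $R'$ with $\omega_{R'}\subset\omega_R$. Since $R(0,\omega_R)\subset2R(0,\omega_{R'})$, we get $R\subset5R'$. $\Box$

\section{Boundedness of the square function: proof of Proposition \ref{vv}}\label{s4}

Here we assume Propositions \ref{cover} and \ref{band}. Fix $3/2<p<\infty$ and a finite set of indices $k$, and write $\mathbf{T}(f_k)_k:=(T_kf_k)_k$. Let $C_*$ be the best constant in
\begin{equation}\label{rwt}
|\langle\mathbf{T}f,g\rangle|\le C_*|F|^{1/p}|G|^{1/p'},
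\end{equation}
taken over all bounded sets $F,G$ and all $\ell^2$-valued functions with $|f|\le\one_F$ and $|g|\le\one_G$. It is finite because all sums are finite. By restricted weak type interpolation it is enough to show $C_*\lesssim1$. (The $\ell^2$-valued interpolation follows from the scalar one by fixing the directions $f/|f|$ and $g/|g|$.)

Let $\rho:=|G|/|F|$. Since $3/2<p<\infty$, we can choose $\epsilon>0$ with
\[
-\frac{1/2-\epsilon}{3}\le\frac12-\frac1p\le\frac{1/2-\epsilon}{1+\epsilon}.
\]
With a large constant $C$, put $\eta:=\min(1,C\rho^{1/(1+\epsilon)})$ if $\rho\le1$, and $\eta:=\min(1,C\rho^{-1/3})$ if $\rho>1$. In both cases $\eta^{1/2-\epsilon}\lesssim\rho^{1/2-1/p}$. The set $U:=U_\eta(F,G)$ is empty if $\eta=1$. So by Proposition \ref{cover} we have $|U|\le|F|/2$ in the first case and $|U|\le|G|/2$ in the second.

Directly from the definition, $U_\eta(F\setminus U,G)=U_\eta(F,G\setminus U)=\emptyset$. In the first case split $f=f\one_{U^c}+f\one_U$, and in the second case split $g$ in the same way. By Proposition \ref{band} and the Cauchy-Schwarz inequality, the part outside $U$ contributes
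\[
\lesssim\eta^{1/2-\epsilon}|F|^{1/2}|G|^{1/2}\lesssim|F|^{1/p}|G|^{1/p'} .
\]
To the part inside $U$ we apply \eqref{rwt}. This yields $C_*\le O(1)+\max(2^{-1/p},2^{-1/p'})\,C_*$, and so $C_*\lesssim1$. $\Box$

\section{Covering lemmas: proof of Proposition \ref{cover}}\label{s5}

Besides Proposition \ref{cover}, we prove the following lemma for use in Section \ref{s6}.

\begin{lem}\label{count}
Let $\cR$ be a finite separated family of tubes of equal width. Suppose that
\[
|\{y\in R:\tu(y)\in\omega_R\}|\ge\delta|R|\quad\text{and}\quad|R\cap F|\ge\lambda|R|\qquad\text{for all }R\in\cR .
\]
Then $\sum_{R\in\cR}|R|\lesssim\delta^{-1}\lambda^{-1-\epsilon}|F|$ for every $\epsilon>0$.
\end{lem}

Both proofs use two observations. First, let $q\ge1$ be an integer, and suppose that finitely many sets $Y_R$ satisfy
\begin{equation}\label{moment}
\int\Big(\sum_R\one_{Y_R}\Big)^{q+1}\lesssim\delta^{-q}\sum_R|R| .
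\end{equation}
If $|Y_R\cap F|\ge\lambda|R|$ for all $R$, then H\"older's inequality applied to $\int_F\sum_R\one_{Y_R}$ gives
\begin{equation}\label{holder}
\sum_R|R|\lesssim\delta^{-1}\lambda^{-1-1/q}|F| .
\end{equation}

Second, for a parallelogram $R$ with centre $z$ put $I_R:=h(z)+[-100L_R,100L_R]$. This interval contains $h(x)$ whenever $x$ is within distance $2L_R$ of $R$. If $R$ meets $R_0$ and $L_R\le L_{R_0}$, then $I_R\subset3I_{R_0}$. Slicing $R$ into segments of slope $\theta_R$ and using \eqref{trans}, we obtain
\begin{equation}\label{slice}
\frac1{|R|}\int_R\varphi(h(x))\,dx\lesssim\frac1{|I_R|}\int_{I_R}\varphi(a)\,da\qquad\text{for }\varphi\ge0 .
\end{equation}

\subsection{Proof of Lemma \ref{count}}

It suffices to prove \eqref{moment} with $Y_R=R$ for every $q$. Fix $R_0\in\cR$, and let $\cR_0$ consist of the tubes of $\cR$ that meet $R_0$ and are no longer than $R_0$. Expanding the power and singling out a longest tube, we see that it is enough to show
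\begin{equation}\label{local}
\int_{R_0}\Big(\sum_{R\in\cR_0}\one_R\Big)^q\lesssim\delta^{-q}|R_0| .
\end{equation}

Select greedily, longer tubes first, a maximal family $\mathcal{S}\subset\cR_0$ for which the rectangles $I_S\times\omega_S$ are disjoint. Each $R\in\cR_0$ has some $S\in\mathcal{S}$ with $I_R\subset3I_S$ and $\omega_S\subset\omega_R$. Tubes through a common point have disjoint labels, so they correspond to different $S$. Thus
\[
\sum_{R\in\cR_0}\one_R\le\nu\circ h,\qquad\text{where }\ \nu:=\sum_{S\in\mathcal{S}}\one_{3I_S} .
\]
The sets $Z_S:=\{a\in I_S:u(a)\in\omega_S\}$ are disjoint subsets of $3I_{R_0}$, and $|Z_S|\gtrsim\delta|I_S|$ by \eqref{slice}. For $\varphi\ge0$ it follows that
\[
\int\nu\varphi\lesssim\delta^{-1}\sum_S\int_{Z_S}M\varphi\lesssim\delta^{-1}|I_{R_0}|^{1/q}\|\varphi\|_{q'} .
\]
So $\int\nu^q\lesssim\delta^{-q}|I_{R_0}|$, and \eqref{local} follows from \eqref{slice}. $\Box$

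\subsection{Proof of Proposition \ref{cover}}

Parallelograms are open, so it suffices to estimate the union of finitely many that satisfy \eqref{bad}. Go through them in order of decreasing length. Keep $R$ if there is a point $x_R\in R$ with
\begin{equation}\label{keep}
M_2\Big(\sum_{R'\text{ kept earlier}}\one_{10R'}\Big)(x_R)<1 .
\end{equation}
The whole union lies in the set where $M_2(\sum_{R\text{ kept}}\one_{10R})\ge1$, whose measure is $\lesssim\sum_{R\text{ kept}}|R|$. From now on all parallelograms are kept ones, and we estimate $\sum|R|$. We use \eqref{keep} in the following form.

\begin{claim}\label{widths}
Let $r>0$. The parallelograms $R'$ earlier than $R$ for which $9R'$ meets the vertical segment $x_R+\{0\}\times[-r,r]$ have total width at most $2r$.
\end{claim}

Indeed, \eqref{keep} implies $x_R\notin10R'$, so each such $R'$ has $W_{R'}\le r$. The section of $10R'$ by the vertical line through $x_R$ has length $20W_{R'}$ and lies within $20r$ of $x_R$. By \eqref{keep} these lengths add up to at most $40r$.\\

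\noindent{\bf Nearly parallel pairs:} write $R'\prec R$ if $R'$ is earlier than $R$, the two intersect, and
\[
|\theta_R-\theta_{R'}|\le2W_R/L_R+2W_{R'}/L_{R'} .
\]
In this case start from a common point and move with slope $\theta_R$ to the vertical line through $x_R$. The horizontal displacement is less than $2L_R\le2L_{R'}$. We arrive within $2W_R$ of $x_R$, and within vertical distance $4W_R$ of $5R'$. Claim \ref{widths} with $r=6W_R$ gives
\begin{equation}\label{parallel}
\sum_{R'\prec R}W_{R'}\le12W_R .
\end{equation}

If $R\ne R'$ and $V(R)$ meets $V(R')$, then $R'\prec R$ or $R\prec R'$. Also, $|R\cap R'|\le4L_RW_{R'}$ for any two parallelograms. Iterating \eqref{parallel}, we obtain
\[
\int\Big(\sum_R\one_{V(R)}\Big)^{q+1}\lesssim\sum_{m=1}^{q+1}\ \sum_{R_m\prec\dots\prec R_1}L_{R_1}W_{R_m}\lesssim\sum_R|R| .
\]
Now \eqref{holder}, with $\delta=1$, $\lambda=\eta$ and $G$ in place of $F$, gives $\sum|R|\lesssim\eta^{-1-1/q}|G|$. This is the first bound.\\

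\noindent{\bf Transversal pairs:} the second bound follows from \eqref{holder}, with $q=1$ and $\delta=\lambda=\eta$, once we know that
\[
\sum_{R_0}\ \sum_{R\text{ later than }R_0}|R\cap R_0|\lesssim\eta^{-1}\sum_R|R| .
\]
The pairs with $R_0\prec R$ are covered by \eqref{parallel}. For the others, fix $R_0$ and a line $\ell$ of slope $\theta_0:=\theta_{R_0}$, parametrized as $\ell(t)$ by its first coordinate. For $\alpha\in2^\Z$, let $\cF_\alpha$ be the set of later $R$ that meet $\ell\cap R_0$ and satisfy
\[
\alpha\le|\theta_R-\theta_0|<2\alpha,\qquad|\theta_R-\theta_0|>2W_R/L_R .
\]
Such an $R$ has $W_R<\alpha L_R$, and $\{t:\ell(t)\in R\}$ has length at most $2W_R/\alpha$. By integration over the lines $\ell$ that meet $R_0$, it is enough to prove
\begin{equation}\label{line}
\sum_\alpha\sum_{R\in\cF_\alpha}W_R/\alpha\lesssim\eta^{-1}L_{R_0} .
\end{equation}

Fix $\alpha$, and for $R\in\cF_\alpha$ choose $t_R$ with $\ell(t_R)\in R$. Consider the dyadic intervals $J$ that contain some $t_R$ and satisfy $|J|\le L_R$ whenever $t_R\in J$. The maximal ones are disjoint and cover all the points $t_R$. We claim that each maximal $J$ satisfies
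\begin{equation}\label{pack}
\sum_{R\in\cF_\alpha:\ t_R\in J}W_R\lesssim\alpha|J| .
\end{equation}
Let $R^*$ be the last member of $\cF_\alpha$ with $t_{R^*}$ in the parent of $J$. By maximality $L_{R^*}<2|J|$, so $W_{R^*}<2\alpha|J|$. The point $x_{R^*}$ lies within vertical distance $2W_{R^*}+4\alpha L_{R^*}\le12\alpha|J|$ of $\ell$, and its first coordinate is within $6|J|$ of every point of $J$.

Every other $R$ in \eqref{pack} is earlier than $R^*$ and has $L_R\ge|J|$. Move from $\ell(t_R)$ with slope $\theta_R$ to the vertical line through $x_{R^*}$. We stay inside $7R$, and we end within vertical distance $12\alpha|J|$ of $\ell$. So \eqref{pack} follows from Claim \ref{widths} for $R^*$, with $r=24\alpha|J|$.

Finally, let $Z_\alpha:=\{a\in3I_{R_0}:\alpha/2<|u(a)-\theta_0|<3\alpha\}$. For $R\in\cF_\alpha$ we have $h(V(R))\subset Z_\alpha$ and $|V(R)|>\eta|R|$. Hence $|Z_\alpha\cap I_R|\gtrsim\eta|I_R|$ by \eqref{slice}. Moreover $h(\ell(J))\subset I_R$ whenever $t_R\in J$. By \eqref{pack}, \eqref{trans} and the weak type $(1,1)$ of $M$,
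\[
\sum_{R\in\cF_\alpha}W_R/\alpha\lesssim\sum_J|J|\lesssim\Big|\bigcup_{R\in\cF_\alpha}I_R\Big|\lesssim\eta^{-1}|Z_\alpha| .
\]
The sets $Z_\alpha$ have bounded overlap and lie in $3I_{R_0}$, so \eqref{line} follows. $\Box$

\section{Boundedness of a single band: proof of Proposition \ref{band}}\label{s6}

The hypotheses are invariant under isotropic dilations, so we may take $k=0$. Let $|f|\le\one_F$ and $|g|\le\one_G$. For a tube $R$ of width $1$, and for $x\in\R^2$ and $\omega\in\Omega$, define
\[
\mu(R):=\frac{|\{y\in R\cap G:\tu(y)\in\omega_R\}|}{|R|},\qquad d(x,\omega):=\max_{\omega'\in\Omega,\ \omega'\subset\omega}\mu(R(x,\omega')) .
\]
The density $d(x,\omega)$ increases with $\omega$. It is positive for almost every $x\in G$ with $\tu(x)\in\omega$. For $\delta\in\{\frac12,\frac14,\dots\}$ put
\[
X_\omega:=\{x\in G:\ \tu(x)\in\omega_-,\ \delta<d(x,\omega)\le2\delta\},
\]
\[
A_\omega g:=\phi_\omega*(g\one_{X_\omega}),\qquad A^\delta g:=\sum_{\omega\in\Omega}A_\omega g .
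\]
The multipliers are real, so $\langle T_0f,g\rangle=\sum_\delta\langle f,A^\delta g\rangle$.

Fix $\delta$, and apply Lemma \ref{vitali} to the tubes $R=R(x,\omega)$ with $x\in G$ and $\mu(R)>\delta$. We obtain a separated family $\cR$. The sets in the numerators of $\mu(R)$, $R\in\cR$, are disjoint, so
\begin{equation}\label{tops}
\delta\sum_{R\in\cR}|R|\le|G| .
\end{equation}
Given $x\in\bigcup_\omega X_\omega$, take the smallest $\omega$ with $x\in X_\omega$. Since $d(x,\omega)>\delta$, there is $R\in\cR$ with $x\in5R$ and $\omega_R\subset\omega$. We can therefore partition $\bigcup_\omega X_\omega$ into measurable sets $Y_R\subset5R$, $R\in\cR$, in such a way that $Y_R$ meets $X_\omega$ only if $\omega\supset\omega_R$. Put $g_R:=g\one_{Y_R}$.

To any tube $R=R(z,\omega_R)$, with slope $\theta$, we attach the chains
\[
\cC:=\{\omega\in\Omega:\omega\supset\omega_R\},\qquad\cC_\pm:=\{\omega\in\cC:\theta\in\omega_\pm\},
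\]
and the sublinear tree operator and weight
\[
\cA_Rg:=\Big|\sum_{\omega\in\cC_-}A_\omega g\Big|+\sum_{\omega\in\cC_+}|A_\omega g|,
\]
\[
w_R(y):=1+|\omega_R|^2(y_1-z_1)^2+(y_2-z_2-\theta(y_1-z_1))^2 .
\]
Note that $\cA_R$ depends only on $\omega_R$, and that $|A^\delta g_R|\le\cA_Rg_R$ for $R\in\cR$.

\begin{lem}\label{tree}
Let $R$ be a tube of width $1$ and let $|\psi|\le\one_{5R}$. For $1<q<\infty$ and every positive integer $N$,
\[
\|w_R^N\cA_R\psi\|_q\lesssim\delta|R|^{1/q} .
\]
\end{lem}

\begin{lem}\label{square}
We have $\|A^\delta g\|_2^2\lesssim\delta|G|$.
\end{lem}

\noindent{\bf Finishing the proof of Proposition \ref{band}:} let $0<\epsilon<1/8$ and let $N$ be large. Split the plane into $R$ and the shells $KR\setminus\frac K2R$, $K=2,4,\dots$, on which $w_R\gtrsim K^2$. H\"older's inequality and Lemma \ref{tree} with $q=1/\epsilon$ give
\[
|\langle f,A^\delta g\rangle|\lesssim\sum_{K=1,2,4,\dots}K^{2-2N}\sum_{R\in\cR}\delta|R|\Big(\frac{|F\cap KR|}{|KR|}\Big)^{1-\epsilon}.
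\]
For dyadic $\lambda\le1$, let $\cR_{K,\lambda}$ be the set of $R\in\cR$ for which the last fraction lies in $(\lambda/2,\lambda]$.

Apply Lemma \ref{vitali} to the tubes $KR$ with $R\in\cR_{K,\lambda}$. The tubes $R$ assigned to one selected $KR'$ lie in $5KR'$. They are pairwise disjoint, because their labels all contain $\omega_{R'}$. So $\sum_{\cR_{K,\lambda}}|R|\le25\sum|KR'|$. Lemma \ref{count} applies to the selected tubes $KR'$ with the parameters $\delta K^{-2}$ and $\lambda/2$. Together with \eqref{tops}, it gives
\[
\delta\sum_{R\in\cR_{K,\lambda}}|R|\lesssim\min\big(|G|,\ K^2\lambda^{-1-\epsilon}|F|\big).
\]
Consequently, for $0\le\sigma\le3/4$,
\begin{equation}\label{master}
|\langle f,A^\delta g\rangle|\lesssim|F|^\sigma|G|^{1-\sigma}\sum_{(K,\lambda):\ \cR_{K,\lambda}\ne\emptyset}K^{4-2N}\lambda^{1-\sigma-2\epsilon} .
\end{equation}

Put $\Lambda_\delta:=|\langle f,A^\delta g\rangle|\,|F|^{-1/2}|G|^{-1/2}$. Lemma \ref{square}, and \eqref{master} with $\sigma=1/4$ and $\sigma=3/4$, show that
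\begin{equation}\label{two}
\Lambda_\delta\lesssim\delta^{1/2},\qquad\Lambda_\delta\lesssim(|F|/|G|)^{\pm1/4} .
\end{equation}

Now we use the hypothesis $U_\eta(F,G)=\emptyset$. If $R\in\cR$ and $K^2\le\delta/\eta$, then $|V(KR)\cap G|>\eta|KR|$, and therefore $|F\cap KR|\le\eta|KR|$. So every pair in \eqref{master} has $\lambda<2\eta$ or $K^2>\delta/\eta$. Taking $\sigma=1/2$ we get
\[
\Lambda_\delta\lesssim\eta^{1/2-2\epsilon}+(\eta/\delta)^{N-2} .
\]
Use this bound, with $N\ge2+1/\epsilon$, when $\delta\ge\eta^{1-4\epsilon}$, and use $\Lambda_\delta\lesssim\delta^{1/2}$ otherwise. In both cases $\Lambda_\delta\lesssim\eta^{1/2-2\epsilon}$.

Take the geometric mean of this bound and the two bounds in \eqref{two}, with weights $1-2\epsilon$, $\epsilon$, $\epsilon$. Summing over $\delta$, we find for both choices of sign that
\[
|\langle T_0f,g\rangle|\lesssim\eta^{1/2-3\epsilon}|F|^{1/2\pm\epsilon/4}|G|^{1/2\mp\epsilon/4} .
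\]
The hypothesis passes to subsets of $F$ and $G$. So $\one_GT_0\one_F$ is of restricted weak type at an exponent on each side of $2$, with constant $O(\eta^{1/2-3\epsilon})$. Interpolation completes the proof. $\Box$

\subsection{Proof of Lemma \ref{square}}

The Fourier transform of $A_\omega g$ is supported where $\tau\in\omega_+$. If $|\omega|\le|\omega'|$, the functions $A_\omega g_R$ and $A_{\omega'}g$ are therefore orthogonal unless $\omega=\omega'$ or $\omega\subset\omega'_+$. The same holds with $g_R$ and $g$ exchanged, or with $g$ in both places.

Expand the square, and in each pair split the factor with the smaller interval as $A_\omega g=\sum_RA_\omega g_R$. With $\cC$ and $\cC_\pm$ the chains of $R$, this gives
\begin{equation}\label{expand}
\|A^\delta g\|_2^2=\sum_{R\in\cR}\ \sum_{\omega\in\cC}\operatorname{Re}\Big\langle A_\omega g_R,\ A_\omega g+2\sum_{\omega'\in\cC_+,\ \omega'\supsetneq\omega}A_{\omega'}g\Big\rangle .
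\end{equation}

For $\omega\in\cC_+$, the second entry is pointwise at most $2\cA_Rg$ in modulus. For $\omega\in\cC_-$, we may replace the second entry by
\[
\sum_{\omega'\in\cC_-}A_{\omega'}g+2\sum_{\omega'\in\cC_+}A_{\omega'}g .
\]
Indeed, in each added term $\omega'\ne\omega$ and the larger of the two intervals belongs to $\cC_-$. The smaller one then lies in its left half, so the inner product vanishes. The new entry does not depend on $\omega$, and it is also at most $2\cA_Rg$ in modulus. Hence
\[
\|A^\delta g\|_2^2\le2\sum_{R\in\cR}\int\cA_Rg_R\cdot\cA_Rg\le2\sum_{R\in\cR}\|w_R^2\cA_Rg_R\|_2\,\|w_R^{-2}\cA_Rg\|_2 .
\]

By Lemma \ref{tree}, the first norm is $\lesssim\delta|R|^{1/2}$. For the second, tile the plane by translates $R'$ of $R$, with centres $z'$. Since $w_R^{-1}\lesssim w_R(z')^{-1}w_{R'}$ and $|g|\le1$, Lemma \ref{tree} also gives
\[
\|w_R^{-2}\cA_Rg\|_2\lesssim\sum_{R'}w_R(z')^{-2}\,\|w_{R'}^2\cA_{R'}(g\one_{R'})\|_2\lesssim\delta|R|^{1/2} .
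\]
Thus $\|A^\delta g\|_2^2\lesssim\delta^2\sum_R|R|$, and \eqref{tops} finishes the proof. $\Box$

\subsection{Proof of Lemma \ref{tree}}

Let $\theta$ be the slope of $R$. For $\omega\in\cC$ put $\kappa_\omega(y):=|\omega|(1+|\omega||y_1|+|y_2-\theta y_1|)^{-4}$. By \eqref{decay},
\begin{equation}\label{weight}
w_R(y)^N|\phi_\omega(y-x)|\lesssim\kappa_\omega(y-x)\qquad\text{for }x\in5R,\ \omega\in\cC .
\end{equation}

\begin{claim}\label{balayage}
Let $X\subset5R$, and let $x\mapsto\omega(x)\in\cC$ be a measurable map on $X$ with $x\in X_{\omega(x)}$. Then
\[
\Big\|\int_X\kappa_{\omega(x)}(\cdot-x)\,dx\Big\|_q\lesssim\delta|R|^{1/q} .
\]
\end{claim}

\noindent{\bf Proof of Claim \ref{balayage}:} for $\omega\in\cC$, call the sets
\[
\{y:\ 2|\omega|y_1\in[i,i+1),\ 2(y_2-\theta y_1)\in[j,j+1)\},\qquad i,j\in\Z,
\]
the \emph{$\omega$-cells}. Any two cells are nested or disjoint, and smaller intervals have longer cells. An $\omega$-cell lies in $R(x^*,\omega)$ for each of its points $x^*$. Call it \emph{light} if $d(x^*,\omega)\le2\delta$ for one of its points. By the monotonicity of $d$, a cell that contains a light cell is light.

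For $x\in X$, the $\omega(x)$-cell containing $x$ is light. Let $Q(x)$ be the smallest light cell containing $x$, and let $J(x)$ be the half of $Q(x)$, left or right, that contains $x$. Distinct sets $J(x)$ are disjoint. For if $J(x)\subsetneq J(x')$, then $J(x')$ is a cell containing $Q(x)$ and so is light, against the minimality of $Q(x')$.

Fix one of these sets $J$, a half of a light $\omega$-cell. If $J(x)=J$, then $\omega(x)\subset\omega$, so $x\in G$ and $\tu(x)\in\omega$. Lightness therefore gives
\[
|\{x\in X:J(x)=J\}|\lesssim\delta|J| .
\]
For the same $x$ and any $\varphi\ge0$ we have $\kappa_{\omega(x)}*\varphi(x)\lesssim\inf_JM^\theta\varphi$, where $M^\theta$ is the strong maximal operator in the coordinates $(y_1,y_2-\theta y_1)$. All the sets $J$ lie in $6R$. Hence
\[
\int_X\kappa_{\omega(x)}*\varphi(x)\,dx\lesssim\delta\int_{6R}M^\theta\varphi\lesssim\delta|R|^{1/q}\|\varphi\|_{q'},
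\]
and the claim follows by duality. $\Box$\\

\noindent{\bf The sum over $\cC_+$:} the intervals $\omega_-$ with $\omega\in\cC_+$ are disjoint, and hence so are the sets $X_\omega$. The required bound for this part of $\cA_R\psi$ follows at once from \eqref{weight} and Claim \ref{balayage}.\\

\noindent{\bf The sum over $\cC_-$:} let $\Psi:=\sum_{\omega\in\cC_-}\phi_\omega$. For a grid interval $I\ni\theta$, define $\Phi_I$ like $\phi_I$, but with two changes. Replace $\beta$ by a smooth function equal to $1$ on $[0,1]$ and supported in $(-1/4,5/4)$. Replace $\chi$ by a function in $C_c^\infty((1/4,4))$ equal to $1$ on the support of $\chi$. The kernel $\Phi_I$ satisfies \eqref{decay} as well.

Each $\omega\in\cC_-$ has either $\omega\subset I$ or $I\subset\omega_-$. The supports of the multipliers show that $\phi_\omega*\Phi_I=\phi_\omega$ in the first case, and that $\phi_\omega*\Phi_I=0$ in the second.

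Let $X$ be the set of $x\in5R$ that lie in some $X_\omega$ with $\omega\in\cC_-$. The left halves of these intervals are nested and $d$ is monotone. So for $x\in X$, the intervals $\omega\in\cC_-$ with $x\in X_\omega$ are consecutive members of $\cC_-$. Let $\omega_1(x)$ be the largest and $\omega_2(x)$ the smallest. Then
\[
\sum_{\omega\in\cC_-}A_\omega\psi=\Psi*D,\qquad D:=\int_X\psi(x)\big(\Phi_{\omega_1(x)}-\Phi_{\omega_2(x)_-}\big)(\cdot-x)\,dx .
\]
Both kernels in $D$ obey \eqref{weight}, with $\omega=\omega_1(x)$ and $\omega=\omega_2(x)$ respectively. By Claim \ref{balayage}, $\|w_R^ND\|_q\lesssim\delta|R|^{1/q}$.

It remains to check that $\|w_R^N(\Psi*D)\|_q\lesssim\|w_R^ND\|_q$. Translate the centre of $R$ to the origin and use the coordinates $t=(|\omega_R|y_1,y_2-\theta y_1)$, in which $w_R=1+|t|^2$. In the dual coordinates $\zeta$, the multiplier of $\phi_\omega$, for $\omega\in\cC_-$, is a bump adapted to
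\[
|\zeta_1|\sim|\omega|/|\omega_R|\ge1,\qquad\zeta_2\sim1 .
\]
So the multiplier $m$ of $\Psi$ is supported in $\zeta_2\sim1$, and $|\partial^\alpha m|\lesssim_\alpha(1+|\zeta_1|)^{-\alpha_1}$ for all $\alpha$. Every derivative of $m$ is thus a Marcinkiewicz multiplier. This means that convolution with $t^\alpha\Psi$ is bounded in $L^q$, uniformly in $R$, for each $\alpha$. The weighted bound now follows from the binomial identity
\[
t^\alpha(\Psi*D)=\sum_{\alpha'\le\alpha}\binom{\alpha}{\alpha'}(t^{\alpha'}\Psi)*(t^{\alpha-\alpha'}D),\qquad|\alpha|\le2N .\qquad\Box
\]

\section{Summation of the bands: proof of Proposition \ref{diag}}\label{s7}

{\bf A maximal estimate:} on $\Gamma$, the operator
\[
B^\theta:=(\partial_1+\theta\partial_2)\partial_2^{-1}H^\theta
\]
has multiplier $-i\pi|\theta-\tau|$. For $|\theta|,|\tau|\le2$ we have
\[
|\theta-\tau|=2+\frac12\int_{-2}^2\sgn(\theta-s)\sgn(s-\tau)\,ds,
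\]
so $B^\theta f=-2\pi if+\frac12\int_{-2}^2\sgn(\theta-s)H^sf\,ds$. It follows that
\begin{equation}\label{Bmax}
\sup_{|\theta|\le1}\ \sup_{j\in\Z}\Big|\sum_{k\le j}B^\theta P_kf\Big|\lesssim B:=M_2f+\int_{-2}^2M_2H^sf\,ds .
\end{equation}
By Minkowski's inequality, $\|B\|_p\lesssim\|f\|_p$.\\

\noindent{\bf The chain rule:} fix $a\in\R$ and put $\theta:=u(a)$. By \eqref{trans}, each line $x_2-\theta x_1=z$ meets the level set $\{h=a\}$ in exactly one point
\[
\gamma(z)=(\gamma_1(z),\,z+\theta\gamma_1(z)),
\]
and $\gamma_1$ is Lipschitz with $\|\gamma_1'\|_\infty\lesssim1$. Put $\sigma_k:=S_k\circ\gamma$. We will prove that, uniformly in $a$,
\begin{equation}\label{curve}
\|(H_vf)\circ\gamma\|_{L^p(\R)}\lesssim\Big\|\Big(\sum_k\sigma_k^2\Big)^{1/2}\Big\|_{L^p(\R)}+\|B\circ\gamma\|_{L^p(\R)} .
\end{equation}
Since $|\nabla h|\sim1$ and $|\gamma'|\sim1$, the proposition follows by integrating the $p$-th power of \eqref{curve} in $a$ and using the coarea formula. We may assume that the right hand side of \eqref{curve} is finite.

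On the curve we have $H_v=H^\theta$. Define functions of $z$ by
\[
w_k:=(H^\theta\partial_2^{-1}P_kf)\circ\gamma,\qquad e_k:=(H^\theta P_kf)\circ\gamma,\qquad b_k:=(B^\theta P_kf)\circ\gamma .
\]
They are bounded and Lipschitz. As $\gamma'=(0,1)+\gamma_1'\cdot(1,\theta)$, the chain rule and the definition of $S_k$ give, almost everywhere,
\begin{equation}\label{chain}
w_k'=e_k+\gamma_1'b_k,\qquad2^k|w_k|+|w_k'|+2^{-k}|e_k'|+2^{-k}|b_k'|\lesssim\sigma_k .
\end{equation}
Let $w:=\sum_kw_k$. The sum is finite, so $w'\in L^p$. Moreover,
\[
(H_vf)\circ\gamma=w'-\gamma_1'\sum_kb_k .
\]
The last term is $O(B\circ\gamma)$ by \eqref{Bmax}, so only $\|w'\|_p$ remains to be estimated.\\

\noindent{\bf The paraproduct:} let $Q_j$ be the smooth Littlewood-Paley operators on $\R$. Let $E_j$ be convolution with $2^j\varphi(2^j\cdot)$, where $0\le\varphi\in C_c^\infty(\R)$ and $\int\varphi=1$. We use the classical inequality
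\begin{equation}\label{para}
\Big\|\Big(\sum_j|Q_jb|^2\,|E_j\psi|^2\Big)^{1/2}\Big\|_p\lesssim\|b\|_\infty\|\psi\|_p,\qquad1<p<\infty .
\end{equation}
For $p=2$ this is Carleson's embedding theorem, and the other exponents follow from $\ell^2$-valued Calder\'on-Zygmund theory; see \cite{CM,St}.

For $k>j$, integration by parts and \eqref{chain} give
\[
|Q_jw_k'|\lesssim2^jMw_k\lesssim2^{j-k}M\sigma_k .
\]
For $k\le j$, we use instead the following consequence of \eqref{chain}:
\[
|e_k(y)-e_k(z)|+|b_k(y)-b_k(z)|\lesssim2^k|y-z|\,M\sigma_k(z).
\]
Since $Q_j$ annihilates constants and $\gamma_1'$ is bounded, it shows that each of
\[
Q_je_k,\qquad Q_j(\gamma_1'b_k)-b_k\,Q_j\gamma_1',\qquad b_k-E_jb_k
\]
is $O(2^{k-j}M\sigma_k)$. Hence
\[
|Q_jw_k'-Q_j\gamma_1'\cdot E_jb_k|\lesssim2^{k-j}M\sigma_k .
\]
Summing in $k$, and applying \eqref{Bmax} to $\sum_{k\le j}b_k$, we arrive at
\[
|Q_jw'|\lesssim\sum_k2^{-|j-k|}M\sigma_k+|Q_j\gamma_1'|\,E_j(B\circ\gamma).
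\]
Take the $L^p(\ell^2_j)$ norm. The left hand side controls $\|w'\|_p$ by the Littlewood-Paley theorem. The first term on the right is handled by the inequalities of Young and Fefferman-Stein, and the second by \eqref{para}. This proves \eqref{curve}, and with it Proposition \ref{diag} and the Main Theorem. $\Box$

\begin{thebibliography}{99}

\bibitem{Ba1} M. Bateman, $L^p$ estimates for maximal averages along one-variable vector fields in $\R^2$. Proc. Amer. Math. Soc. 137 (2009), 955--963.

\bibitem{Ba2} M. Bateman, Single annulus $L^p$ estimates for Hilbert transforms along vector fields. Rev. Mat. Iberoam. 29 (2013), 1021--1069.

\bibitem{BT} M. Bateman and C. Thiele, $L^p$ estimates for the Hilbert transforms along a one-variable vector field. Anal. PDE 6 (2013), 1577--1600.

\bibitem{Ca} L. Carleson, On convergence and growth of partial sums of Fourier series. Acta Math. 116 (1966), 135--157.

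\bibitem{CM} R. Coifman and Y. Meyer, Au del\`a des op\'erateurs pseudo-diff\'erentiels. Ast\'erisque 57 (1978).

\bibitem{CF} A. C\'ordoba and R. Fefferman, A geometric proof of the strong maximal theorem. Ann. of Math. 102 (1975), 95--100.

\bibitem{DGTZ} F. Di Plinio, S. Guo, C. Thiele and P. Zorin-Kranich, Square functions for bi-Lipschitz maps and directional operators. J. Funct. Anal. 275 (2018); arXiv:1706.07111.

\bibitem{DP} F. Di Plinio and I. Parissis, Maximal directional singular integrals. arXiv:2610.02483.

\bibitem{Fe} C. Fefferman, Pointwise convergence of Fourier series. Ann. of Math. 98 (1973), 551--571.

\bibitem{FK} A. Fragkos and B. Krause, A real-variable proof of the weak-type Carleson theorem. arXiv:2612.43917.

\bibitem{Guo1} S. Guo, Hilbert transform along measurable vector fields constant on Lipschitz curves: $L^2$ boundedness. Anal. PDE 8 (2015); arXiv:1401.2890.

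\bibitem{Guo2} S. Guo, Hilbert transform along measurable vector fields constant on Lipschitz curves: $L^p$ boundedness. Trans. Amer. Math. Soc. 369 (2017); arXiv:1409.3010.

\bibitem{LL1} M. Lacey and X. Li, Maximal theorems for the directional Hilbert transform on the plane. Trans. Amer. Math. Soc. 358 (2006), 4099--4117.

\bibitem{LL2} M. Lacey and X. Li, On a conjecture of E. M. Stein on the Hilbert transform on vector fields. Mem. Amer. Math. Soc. 205 (2010), no. 965.

\bibitem{LT} M. Lacey and C. Thiele, A proof of boundedness of the Carleson operator. Math. Res. Lett. 7 (2000), 361--370.

\bibitem{Lie} V. Lie, On the boundedness of the Carleson operator near $L^1$. Rev. Mat. Iberoam. 29 (2013), 1239--1262.

\bibitem{Lo} Z. Long, Zygmund's differentiation conjecture and directional Hilbert transforms. arXiv:2612.22769.

\bibitem{OAI} OpenAI, A uniform Hilbert transform estimate for Lipschitz directions. Preprint, September 2026, github.com/openai/math.

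\bibitem{St} E. M. Stein, Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals. Princeton University Press, 1993.

\bibitem{Str} J.-O. Str\"omberg, Maximal functions associated to rectangles with uniformly distributed directions. Ann. of Math. 107 (1978), 399--402.

\bibitem{Zy} A. Zygmund, Trigonometric Series, Vol. II. Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
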